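\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\eps}{\varepsilon}
\newcommand{\RN}{\mathbb R^N}

\begin{document}

\title[A short proof of towering for the Yamabe equation]{A short proof of towering blow-up for the Yamabe equation on symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed manifold of positive Yamabe type and dimension $N\ge7$, symmetric about a point $\xi_0$ at which the Weyl tensor is not zero. Morabito, Pistoia and Vaira showed that, for every $k$ and all small $\eps>0$, the equation
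$$-\mathcal L_gu+\eps u=u^{\frac{N+2}{N-2}}\quad\hbox{in }M$$
has a positive solution made of $k$ bubbles which concentrate at $\xi_0$ with different speeds. We give a short proof of their theorem by carrying out the reduction in $H^2$ instead of $H^1$. By Rellich's inequality, one bound on one remainder is then accurate enough at all $k$ scales.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $N\ge3$, with scalar curvature $R_g$. Throughout the paper
$$m:=\frac{N-2}2,\qquad p:=\frac{N+2}{N-2},\qquad \beta_N:=\frac{N-2}{4(N-1)},\qquad \mathcal L_g:=\Delta_g-\beta_NR_g,$$
and, as in \cite{mpv}, $-\mathcal L_g$ is supposed to be positive definite. Metrics of constant scalar curvature conformal to $g$ correspond to positive solutions of the Yamabe equation $-\mathcal L_gu=u^p$. Solutions exist by the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{lp}). Leaving aside the round sphere, Khuri, Marques and Schoen \cite{kms} proved that they form a compact set if $N\le24$. Brendle \cite{b} and Brendle and Marques \cite{bm} found counterexamples for $N\ge25$.

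The compactness theory rests on the following notions, due to Schoen. A point $\xi_0$ is a \emph{blow-up point} of a sequence $u_n$ if $u_n(\xi_n)\to\infty$ for some $\xi_n\to\xi_0$. It is \emph{isolated} if the $\xi_n$ can be taken to be local maxima with $u_n\le Cd_g(\cdot,\xi_n)^{-m}$ in a fixed neighbourhood of $\xi_0$. It is \emph{isolated and simple} if in addition
$$\hat u_n(s):=\frac{s^m}{|\partial B(\xi_n,s)|_g}\int_{\partial B(\xi_n,s)}u_n\,d\sigma_g$$
has just one critical point in a fixed interval $(0,R)$.

Blow-up need not be isolated and simple for the linearly perturbed problem
\begin{equation}\label{eq}
-\mathcal L_gu+\eps u=u^p,\quad u>0\quad\hbox{in }M,\qquad \eps\to0^+.
\end{equation}
Esposito, Pistoia and V\'etois \cite{epv} found blowing-up solutions of \eqref{eq}, and Pistoia and Vaira \cite{pv} found clusters of peaks. Morabito, Pistoia and Vaira \cite{mpv} then found \emph{towering} blow-up points, at which several bubbles with a common centre concentrate at different scales. The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.1]{mpv}. We state it with the shape of the solution spelled out. Symmetry is defined in Section \ref{s2}, and $\alpha_N:=(N(N-2))^{m/2}$.

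\begin{theorem}\label{main}
Let $N\ge7$, let $(M,g)$ be symmetric with respect to $\xi_0$, and let $\Weyl_g(\xi_0)\ne0$. Given $k\ge1$, there is $\eps_k>0$ such that \eqref{eq} has, for every $\eps\in(0,\eps_k)$, a smooth symmetric solution
\begin{equation}\label{shape}
u_\eps=\sum_{j=1}^k\alpha_N\Big(\frac{\mu_j}{\mu_j^2+d_g(\cdot,\xi_0)^2}\Big)^{m}+\Phi_\eps .
\end{equation}
As $\eps\to0$, each $\mu_j\eps^{-\gamma_j}$ has a finite positive limit, where $\gamma_j:=\big(\frac{N-2}{N-6}\big)^{j-1}-\frac12$, and
\begin{equation}\label{small}
\|\Phi_\eps\|_{H^1(M)}+\sup_M\big(\mu_k+d_g(\cdot,\xi_0)\big)^m|\Phi_\eps|\to0 .
\end{equation}
Thus for $k\ge2$ the blow-up point $\xi_0$ is towering, and it is not an isolated and simple one.
\end{theorem}

The difficulty is that the equation which determines $\mu_j$ has size $\eps\mu_j^2$, a different power of $\eps$ for each $j$. The $H^1$ norm of the remainder is scale invariant, so it gives the same error bound in all these equations, and this is too coarse for the higher bubbles. In \cite{mpv} the bubbles are corrected as in \cite{ep}, and the remainder is split into $k$ pieces, a device which also appears in \cite{iv,egpv}. The pieces solve a triangular system and need energy, pointwise and derivative estimates. The reduced energy is then expanded at $k$ different orders. Premoselli \cite{pr} built towers on locally conformally flat manifolds without any symmetry, and his linear theory covers general metrics. Like him, we keep a single remainder and solve the projected equations directly. His control of the remainder comes from sharp pointwise estimates, proved by an iterative bubble-tree analysis.

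We need neither the splitting nor the pointwise theory, because we measure the remainder $\phi$ in $H^2$. If $U_j$ is the $j$-th bubble and $r$ is the distance to $\xi_0$, the quadratic contribution of $\phi$ to the $j$-th equation is bounded, thanks to Rellich's inequality, by
$$C\int U_j^{p-1}\phi^2\le C\mu_j^2\int r^{-4}\phi^2\le C\mu_j^2\|\phi\|_{H^2}^2 .$$
So the single estimate $\|\phi\|_{H^2}=o(\sqrt\eps)$ makes it negligible for all $j$ at once. A plain sum of bubbles is accurate enough to give this estimate.

Estimates at the level of $\dot H^2$ are known to be effective for the energy-critical heat equation with $N\ge7$. See Collot, Merle and Rapha\"el \cite{cmr} for one bubble, and Kim and Merle \cite{km1,km2} for several. We borrow the norm from that setting, and Lemma \ref{linear} is a counterpart on $M$ of their coercivity estimates, proved by the usual rescaling argument. The preliminary conformal change is a low order form of the one of Lee and Parker \cite{lp}, which was applied to \eqref{eq} in \cite{epv}. Beyond standard elliptic theory, we quote only Rellich's inequality, the nondegeneracy of the bubble and Gray's formula for the volume of small balls.

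Section \ref{s2} contains the conformal change and Section \ref{s3} the ansatz. In Section \ref{s4} we state the steps of the reduction and deduce Theorem \ref{main}. These steps are proved in the Appendix (Section \ref{s5}). The essential role of the symmetry is to remove the translations from the kernel in Lemma \ref{linear}. We do not address the conjecture of \cite{mpv} on non-symmetric manifolds.

\section{A conformal normalization of symmetric manifolds}\label{s2}

\begin{definition}
$(M,g)$ is symmetric with respect to $\xi_0$ if some isometry $H$ fixes $\xi_0$ and has $dH_{\xi_0}=-\mathrm{id}$. A function $u$ is symmetric if $u\circ H=u$.
\end{definition}

In normal coordinates at $\xi_0$ the map $H$ is $x\mapsto-x$, so symmetric functions are even.

\begin{lemma}\label{conformal}
There is a smooth symmetric $\Lambda>0$ with $\Lambda(\xi_0)=1$ such that, in normal coordinates $x$ at $\xi_0$ for $\tilde g:=\Lambda^{p-1}g$, one has the Taylor expansions
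$$\theta:=\sqrt{\det\tilde g}=1+\theta_4(x)+O(|x|^6),\qquad R_{\tilde g}=R_2(x)+O(|x|^4).$$
Here $\theta_4$ and $R_2$ are homogeneous polynomials of degrees $4$ and $2$. Their means over the unit sphere are $0$ and $-\frac1{12N}|\Weyl_g(\xi_0)|_g^2$, respectively.
\end{lemma}

\begin{proof}
Let $P_g=\frac1{N-2}\big(\Ric_g-\frac{R_g}{2(N-1)}g\big)$ be the Schouten tensor. If $\tilde g=e^{2w}g$, then
$$P_{\tilde g}=P_g-\nabla^2w+dw\otimes dw-\tfrac12|dw|^2g.$$
In $g$-normal coordinates $y$, let $w$ be $\frac12P_g(\xi_0)(y,y)+\lambda|y|^4$ times a radial cut-off. Then $P_{\tilde g}(\xi_0)=0$. Hence at $\xi_0$ we have $\Ric_{\tilde g}=0$ and $|\Rm_{\tilde g}|=|\Weyl_g|$. Taking the trace, we see that the term $\lambda|y|^4$ changes $R_{\tilde g}$ by $-8(N-1)(N+2)\lambda|y|^2+O(|y|^4)$. So we can choose $\lambda$ with
$$\Delta_{\tilde g}R_{\tilde g}(\xi_0)=-\tfrac16|\Weyl_g(\xi_0)|^2_g.$$

Since $H$ is also an isometry of $\tilde g$, the functions $\theta$ and $R_{\tilde g}$ are even in $x$. The quadratic term of $\theta$ is $-\frac16\Ric_{\tilde g}(\xi_0)(x,x)=0$. This gives the expansions, and the mean of $R_2$ is $\frac1{2N}\Delta_{\tilde g}R_{\tilde g}(\xi_0)$. By Gray's formula \cite{g}, for any metric the quartic term of the volume density in normal coordinates has mean
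$$\frac{-3|\Rm|^2+8|\Ric|^2+5R^2-18\Delta R}{360N(N+2)},$$
evaluated at the centre. For $\tilde g$ this is zero.
\end{proof}

By conformal covariance, $u=\Lambda v$ solves \eqref{eq} if and only if $v>0$ solves
\begin{equation}\label{eqv}
L_\eps v=f(v),\qquad\hbox{where}\quad L_\eps:=-\mathcal L_{\tilde g}+\eps h,\quad h:=\Lambda^{1-p},\quad f(v):=(v^+)^p.
\end{equation}
Note that $h(\xi_0)=1$. From now on norms and integrals on $M$ refer to $\tilde g$, and $r:=d_{\tilde g}(\cdot,\xi_0)$. We fix $r_0$ smaller than the injectivity radius and identify $B:=\{r<r_0\}$ with a Euclidean ball through the coordinates $x$. There $r=|x|$, the volume element is $\theta\,dx$, and every radial function $w$ satisfies
\begin{equation}\label{radial}
L_\eps w=-\Delta w-\theta^{-1}\partial_r\theta\,\partial_rw+(\beta_NR_{\tilde g}+\eps h)w .
\end{equation}

\section{The ansatz}\label{s3}

\subsection{Preliminaries}
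Since $N\ge7$, we have $m\ge\frac52$ and $1<p=1+\frac2m<2$. On $\RN$ let
$$U_\mu:=\alpha_N\Big(\frac{\mu}{\mu^2+r^2}\Big)^m,\qquad \psi_\mu:=\mu\,\partial_\mu U_\mu=m\,\frac{r^2-\mu^2}{r^2+\mu^2}\,U_\mu,\qquad U:=U_{\mu}|_{\mu=1},\quad\psi:=\psi_\mu|_{\mu=1}.$$
Then $-\Delta U_\mu=U_\mu^p$ and $-\Delta\psi_\mu=pU_\mu^{p-1}\psi_\mu$. The bubble is nondegenerate \cite{be}: the solutions of $-\Delta\varphi=pU^{p-1}\varphi$ in $\mathcal D^{1,2}(\RN)$ are spanned by $\psi,\partial_1U,\dots,\partial_NU$. In particular the even ones are multiples of $\psi$. The explicit formulas give
\begin{gather}
|\psi_\mu|+r|\partial_r\psi_\mu|+r|\partial_rU_\mu|+r^2|\partial_r^2U_\mu|\le CU_\mu,\label{deriv}\\
U_\mu\le C\mu^s(\mu+r)^{-m-s}\ \hbox{ for }|s|\le m,\qquad U_\mu^{p-1}\le C\min\{\mu^{-2},\mu^2r^{-4}\}.\label{power}
\end{gather}
The integrals of $|x|^2U_\mu^2$, $U_\mu^2$ and $U_\mu^p$ are finite, and are positive multiples of $\mu^4$, $\mu^2$ and $\mu^m$. Differentiating them at $\mu=1$ shows that the following constants are positive:
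\begin{equation}\label{abc}
a:=\frac{\beta_N|\Weyl_g(\xi_0)|^2_g}{12N}\int_{\RN}|y|^2U\psi,\qquad b:=\int_{\RN}U\psi,\qquad c:=p\,\alpha_N\int_{\RN}U^{p-1}\psi .
\end{equation}

\subsection{The tower}
For $t\in Q:=[\frac12,2]^k$ we define $\mu_1,\dots,\mu_k>0$ successively by
\begin{equation}\label{mu}
a\mu_1^4=t_1\,b\eps\mu_1^2,\qquad c\Big(\frac{\mu_j}{\mu_{j-1}}\Big)^m=t_j\,b\eps\mu_j^2\quad(j\ge2).
\end{equation}
Since $\gamma_1=\frac12$ and $(m-2)\gamma_j=1+m\gamma_{j-1}$, this means that $\mu_j=d_j(t)\eps^{\gamma_j}$, with $d_j$ continuous and positive on $Q$. In what follows $\eps$ is small, constants do not depend on $\eps$ or $t$, and every $o(\cdot)$ is uniform in $t\in Q$ as $\eps\to0$. We have
\begin{equation}\label{ratio}
\mu_j\le C\sqrt\eps,\qquad \mu_j/\mu_i\le C\eps^{\frac4{N-6}}\quad(i<j).
\end{equation}
For $i\ne j$ put $\omega_{ij}:=\min\{\mu_i/\mu_j,\mu_j/\mu_i\}^m$. By \eqref{mu} and \eqref{ratio},
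\begin{equation}\label{omega}
\omega_{ij}\le C\eps\mu_j^2\ \hbox{ for all }i\ne j,\qquad \omega_{ij}=o(\eps\mu_j^2)\ \hbox{ if }i\notin\{j-1,j\}.
\end{equation}
Write $U_j:=U_{\mu_j}$. For $i<j$,
\begin{equation}\label{pair}
\int_{\RN}U_i^pU_j=\int_{\RN}U_iU_j^p\le C\omega_{ij},\qquad \int_{\RN}U_iU_j\le C\mu_i^2\omega_{ij}.
\end{equation}
The equality is an integration by parts. The two bounds follow by scaling from $U_i\le C\mu_i^{-m}$ and $U_j\le C\mu_j^mr^{2-N}$, respectively.

Fix a radial $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ for $r\le r_0/2$. We set
$$W_j:=\chi U_j,\qquad Z_j:=\chi\psi_{\mu_j},\qquad W:=W_1+\dots+W_k,$$
so that $|Z_j|\le mW_j$. The solution of \eqref{eqv} will be $v=W+\phi$.

\subsection{Setting of the problem}
Let $X\subset H^2(M)$ and $Y\subset L^2(M)$ be the subspaces of symmetric functions. We write $\|\cdot\|$ for the $H^2$ norm and $|\cdot|_q$ for the $L^q$ norm. As $-\mathcal L_{\tilde g}$ is positive definite, $L_\eps:X\to Y$ is an isomorphism with uniformly bounded inverse. Let $\kappa:=\frac{2N}{N-4}$, and note that $\kappa>2p$. We have
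\begin{equation}\label{rellich}
|\phi|_{2p}+|\phi|_\kappa+|r^{-2}\phi|_2\le C\|\phi\|.
\end{equation}
This follows from the Sobolev embedding and from Rellich's inequality \cite{r}, applied to $\chi\phi$:
$$\int_{\RN}|x|^{-4}\varphi^2\le\frac{16}{N^2(N-4)^2}\int_{\RN}|\Delta\varphi|^2\qquad\hbox{for }\varphi\in H^2(\RN),\ N\ge5.$$

Now write $L_\eps(W+\phi)-f(W+\phi)=\mathcal E+\mathcal S\phi-\mathcal N(\phi)$, where
$$\mathcal E:=L_\eps W-f(W),\qquad\mathcal S:=L_\eps-f'(W),\qquad\mathcal N(\phi):=f(W+\phi)-f(W)-f'(W)\phi .$$
Let $\Pi$ be the $L^2$-orthogonal projection of $Y$ onto the span of $Z_1,\dots,Z_k$, and let $\Pi^\perp:=\mathrm{Id}-\Pi$. Then \eqref{eqv} is equivalent to
\begin{align}
\Pi^\perp\big(\mathcal E+\mathcal S\phi-\mathcal N(\phi)\big)&=0,\label{aux}\\
\int_M\big(\mathcal E+\mathcal S\phi-\mathcal N(\phi)\big)Z_j&=0,\qquad j=1,\dots,k.\label{bif}
\end{align}

\section{The Ljapunov-Schmidt procedure}\label{s4}

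\subsection{The remainder term: solving equation \eqref{aux}}
Set
$$\eta:=\eps+\eps^{\frac12+\frac4{N-6}},\qquad\sigma:=\eps^{1/4}\ \hbox{ if }N=7,\qquad\sigma:=\eps^{1/2}\ \hbox{ if }N\ge8.$$
Since $\eta=o(\sqrt\eps)$ in all cases, and $\eta\le2\eps$ when $N=7$,
\begin{equation}\label{eta}
\eta^2+\eta\sigma=o(\eps).
\end{equation}
The first lemma measures how far $W$ is from a solution, and how far $Z_j$ is from the kernel of $\mathcal S$.

\begin{lemma}\label{error}
We have $|\mathcal E|_2\le C\eta$ and $|r^2\mathcal SZ_j|_2\le C\sigma\mu_j^2$ for $j=1,\dots,k$.
\end{lemma}

As $\mathcal S$ is self-adjoint, the second bound and \eqref{rellich} give
\begin{equation}\label{almost}
\Big|\int_MZ_j\,\mathcal S\phi\Big|\le|r^2\mathcal SZ_j|_2\,|r^{-2}\phi|_2\le C\sigma\mu_j^2\|\phi\|\qquad\hbox{for all }\phi\in X.
\end{equation}

\begin{lemma}\label{linear}
The operator $\mathcal T:=\Pi^\perp\mathcal S+\Pi L_\eps:X\to Y$ is invertible, and $\|\phi\|\le C|\mathcal T\phi|_2$.
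\end{lemma}

The contraction principle then provides the remainder.

\begin{proposition}\label{remainder}
For every $t\in Q$, equation \eqref{aux} has a solution $\phi_{\eps,t}\in X$ which depends continuously on $t$ and satisfies $\|\phi_{\eps,t}\|\le C\eta$.
\end{proposition}

\subsection{The reduced problem: proof of Theorem \ref{main}}
Let $F_j(t)$ be the left-hand side of \eqref{bif} with $\phi=\phi_{\eps,t}$. It is a continuous function on $Q$.

\begin{proposition}\label{reduced}
For $j=1,\dots,k$ we have $F_j(t)=b\eps\mu_j^2\,\big(1-t_j+o(1)\big)$.
\end{proposition}

The last lemma is a regularity statement. It is used only once the solution has been found.

\begin{lemma}\label{regular}
If $v=W+\phi_{\eps,t}$ solves \eqref{eqv}, then $v$ is smooth and positive, and $\sup_M(\mu_k+r)^m|\phi_{\eps,t}|=o(1)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{reduced}, the continuous map
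$$t\mapsto\Big(t_j+\frac{F_j(t)}{b\eps\mu_j^2}\Big)_{j=1,\dots,k}$$
converges uniformly on $Q$ to $(1,\dots,1)$. For all small $\eps$ it sends $Q$ into $Q$, so by Brouwer's theorem it has a fixed point $t_\eps$, and $t_\eps\to(1,\dots,1)$. At $t_\eps$ both \eqref{aux} and \eqref{bif} hold. By Lemma \ref{regular}, $u_\eps:=\Lambda(W+\phi_{\eps,t_\eps})$ is a smooth symmetric solution of \eqref{eq}. Moreover $\mu_j\eps^{-\gamma_j}\to d_j(1,\dots,1)$.

Let $D_j$ be $\Lambda W_j$ minus the $j$-th bubble in \eqref{shape}, so that $\Phi_\eps=\Lambda\phi_{\eps,t_\eps}+\sum_jD_j$. The first term satisfies \eqref{small} by Proposition \ref{remainder} and Lemma \ref{regular}. For the others, recall that $\Lambda(\xi_0)=1$, so the normal coordinates of $g$ and $\tilde g$ agree to first order. By \eqref{deriv}, $|D_j|+r|\nabla D_j|\le C\delta U_j$ on $\{r\le\delta\}$ for small $\delta>0$. On $\{r\ge\delta\}$, $D_j$ and $\nabla D_j$ tend to $0$ uniformly. Since $(\mu_k+r)^mU_j$ and $\int r^{-2}U_j^2$ are bounded and $\delta$ is arbitrary, \eqref{small} follows.

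In particular $\mu_k^mu_\eps(\xi_0)\to\alpha_N$, so $\xi_0$ is a blow-up point. Let $k\ge2$ and, along a sequence $\eps\to0$, let $\xi_\eps$ be any centres as in the definition of an isolated blow-up point. Evaluating $u_\eps\le Cd_g(\cdot,\xi_\eps)^{-m}$ at $\xi_0$ gives $d_g(\xi_\eps,\xi_0)\le K\mu_k$ for some $K>0$. By \eqref{shape} and \eqref{small}, $\hat u_\eps(2K\mu_k)$ and $\hat u_\eps(2K\mu_{k-1})$ stay above a positive constant, while $\hat u_\eps(0^+)=0$ and $\hat u_\eps(\sqrt{\mu_k\mu_{k-1}})\to0$. So $\hat u_\eps$ has at least two critical points in $(0,2K\mu_{k-1})$, and the blow-up is not simple.
\end{proof}

\section{Appendix}\label{s5}

\begin{proof}[\bf Proof of Lemma \ref{error}]
All the functions involved are supported in $B$. We have
$$\mathcal E=\sum_j(E_j-I_j),\qquad E_j:=L_\eps W_j-W_j^p,\qquad I_j:=(W^{p-1}-W_j^{p-1})W_j,$$
and
\begin{equation}\label{Ej}
|E_j|+|L_\eps Z_j-pW_j^{p-1}Z_j|\le C(\eps+r^2)U_j .
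\end{equation}
For $r\le r_0/2$ this follows from \eqref{radial} and \eqref{deriv}, since $\partial_r\theta=O(r^3)$ and $R_{\tilde g}=O(r^2)$. For $r_0/2\le r\le r_0$ it holds because the left-hand side is $O(\mu_j^m)$. Consequently $|\mathcal SZ_j|\le C(\eps+r^2)U_j+CI_j$.

As $r^{-m}\in L^2(B)$, inequality \eqref{power} with $s=0$, $2$ and $\min\{m,3\}$ gives, in $L^2(B)$,
$$|U_j|_2\le C,\qquad|r^2U_j|_2\le C\mu_j^2,\qquad|r^4U_j|_2\le C\mu_j^{\min\{m,3\}}\le C\sigma\mu_j^2.$$
Thus $|(\eps+r^2)U_j|_2\le C\eps$ and $|r^2(\eps+r^2)U_j|_2\le C\sigma\mu_j^2$.

It remains to estimate $I_j$. The powers with exponents $p-1$ and $p/2$ are concave and subadditive, and a minimum is at most a geometric mean. Hence
\begin{equation}\label{Ij}
0\le I_j\le\min\big\{W_j(W-W_j)^{p-1},\,W_j^{p-1}(W-W_j)\big\}\le\sum_{i\ne j}(U_iU_j)^{p/2}.
\end{equation}
Using $U_i^{p-1}\le C\mu_i^{-2}$ and $r^4U_j^{p-1}\le C\mu_j^2$, and then \eqref{ratio}--\eqref{pair}, we get
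\begin{align*}
\int_B(U_iU_j)^p&\le C\mu_i^{-2}\omega_{ij}\le C\eps(\mu_j/\mu_i)^2\le C\eta^2&&(i<j),\\
\int_Br^4(U_iU_j)^p&\le C\mu_j^2\,\omega_{ij}\le C\eps\mu_j^4&&(i\ne j).
\end{align*}
Therefore $|I_j|_2\le C\eta$ and $|r^2I_j|_2\le C\sigma\mu_j^2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{linear}]
Since $\mathcal T\phi=L_\eps\phi-\Pi^\perp(f'(W)\phi)$, the operator $\mathcal T$ is a compact perturbation of an isomorphism, and it suffices to prove the estimate. If it fails, there are sequences $\eps\to0$, $t\in Q$ and $\phi\in X$ with
$$\|\phi\|=1,\qquad|\Pi^\perp\mathcal S\phi|_2\to0,\qquad|\Pi L_\eps\phi|_2\to0 .$$
By scaling and \eqref{pair}, the $L^2$ Gram matrix of the functions $Z_j/\mu_j$ tends to $(\int_{\RN}\psi^2)\,\mathrm{Id}$. So \eqref{almost} gives $|\Pi\mathcal S\phi|_2\to0$, whence $|\mathcal S\phi|_2\to0$.

Fix $j$. For $|y|<r_0/\mu_j$ put
$$\hat\phi(y):=\mu_j^{\frac{N-4}2}\phi(\mu_jy),\qquad G(y):=\mu_j^{\frac N2}(L_\eps\phi)(\mu_jy),$$
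and extend $G$ by zero. On these balls $\hat\phi$ is bounded in $L^\kappa$, and $D^2\hat\phi$ and $G$ are bounded in $L^2$. Along a subsequence, $\hat\phi$ converges weakly in $H^2_{\rm loc}(\RN)$ and strongly in $L^2_{\rm loc}(\RN)$ to an even function $\varphi\in L^\kappa(\RN)$, and $G\rightharpoonup-\Delta\varphi$ in $L^2(\RN)$. Also $\mu_j^mW(\mu_jy)\to U(y)$ locally uniformly for $y\ne0$. Hence $|\mathcal S\phi|_2\to0$ yields
$$-\Delta\varphi=pU^{p-1}\varphi\quad\hbox{a.e. in }\RN .$$
The right-hand side is in $L^{\frac{2N}{N+2}}$, because $U^{p-1}\in L^{N/3}$. Its Newtonian potential thus lies in $\mathcal D^{1,2}(\RN)$. This potential equals $\varphi$, since their difference is a harmonic function in $L^\kappa+L^{\frac{2N}{N-2}}$. By nondegeneracy, $\varphi$ is a multiple of $\psi$. On the other hand, $|\Pi L_\eps\phi|_2\to0$ gives
$$0=\lim\int_M\frac{Z_j}{\mu_j}L_\eps\phi=\lim\int_{\RN}(\chi\theta)(\mu_jy)\,\psi\,G\,dy=p\int_{\RN}U^{p-1}\psi\varphi .$$
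So $\varphi=0$. For every $R>0$, H\"older's inequality now gives
$$|W_j^{p-1}\phi|_2\le C\|\hat\phi\|_{L^2(|y|<R)}+C\|U^{p-1}\|_{L^{N/2}(|y|>R)}.$$
Letting $\eps\to0$ and then $R\to\infty$, we find $|W_j^{p-1}\phi|_2\to0$ for each $j$. As $W^{p-1}\le\sum_jW_j^{p-1}$, we reach the contradiction
$$1=\|\phi\|\le C|L_\eps\phi|_2\le C|\mathcal S\phi|_2+C\sum_j|W_j^{p-1}\phi|_2\to0 .$$
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{remainder}]
Since $\Pi^\perp\mathcal T=\Pi^\perp\mathcal S$, every fixed point of
$$\phi\mapsto\mathcal T^{-1}\Pi^\perp\big(\mathcal N(\phi)-\mathcal E\big)$$
solves \eqref{aux}. The function $f'$ is H\"older continuous with exponent $p-1$, so
$$|\mathcal N(\phi)-\mathcal N(\phi')|\le p\,(|\phi|+|\phi'|)^{p-1}|\phi-\phi'|.$$
By H\"older's inequality and the $L^{2p}$ bound in \eqref{rellich},
$$|\mathcal N(\phi)-\mathcal N(\phi')|_2\le C(\|\phi\|+\|\phi'\|)^{p-1}\|\phi-\phi'\|.$$
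Also $\mathcal N(0)=0$. By Lemmas \ref{error} and \ref{linear}, the map is a $\frac12$-contraction of the ball $\|\phi\|\le C_0\eta$ into itself, for $C_0$ large and fixed and $\eps$ small. It depends continuously on $t$, and so does its fixed point.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{reduced}]
\emph{Step 1: the remainder is negligible.} Let $\phi=\phi_{\eps,t}$. Where $W>0$ we have $|\mathcal N(\phi)|\le CW^{p-2}\phi^2$. This follows from Taylor's formula if $|\phi|\le W/2$, and from $|\mathcal N(\phi)|\le p|\phi|^p$ otherwise. Since $p<2$ and $W\ge W_j$,
$$|\mathcal N(\phi)Z_j|\le CW_j^{p-1}\phi^2\le C\mu_j^2r^{-4}\phi^2 .$$
Hence \eqref{rellich}, \eqref{almost} and \eqref{eta} give
$$\Big|F_j(t)-\int_M\mathcal EZ_j\Big|\le C\mu_j^2(\sigma\eta+\eta^2)=o(\eps\mu_j^2).$$
It remains to test $\mathcal E=\sum_iE_i-I$ against $Z_j$, where $I:=W^p-\sum_iW_i^p$.

\smallskip
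\emph{Step 2: the terms $E_i$.} If $i\ne j$, then \eqref{Ej}, \eqref{pair} and \eqref{omega} give
$$\int_M|E_iZ_j|\le C\int_{\RN}U_iU_j=o(\omega_{ij})=o(\eps\mu_j^2).$$
If $i=j$, the region $r\ge r_0/2$ contributes $O(\mu_j^{N-2})=o(\mu_j^4)$. For $r<r_0/2$, formula \eqref{radial} reads
$$\theta E_j=(\eps h+\beta_NR_{\tilde g})\,\theta\,U_j-\partial_r\theta\,\partial_rU_j.$$
We substitute $x=\mu_jy$ and use dominated convergence, with majorant $C(1+|y|^2)U^2$:
$$\int_ME_jZ_j=\eps\mu_j^2\int_{\RN}U\psi+\mu_j^4\int_{\RN}\big(\beta_NR_2U-\partial_r\theta_4\,\partial_rU\big)\psi+o(\eps\mu_j^2+\mu_j^4).$$
As $U$ and $\psi$ are radial, only the spherical means of $R_2$ and $\theta_4$ matter. By Lemma \ref{conformal}, \eqref{abc} and $\mu_j^2\le C\eps$,
$$\int_ME_jZ_j=b\eps\mu_j^2-a\mu_j^4+o(\eps\mu_j^2).$$

\smallskip
\emph{Step 3: the interaction.} With $W_0:=0$, put $V:=W_{j-1}+W_j$ and $J:=V^p-W_{j-1}^p-W_j^p$. Then
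$$0\le I-J\le W^p-V^p\le p\,W^{p-1}(W-V),$$
so that
$$\int_M(I-J)|Z_j|\le C\sum_{i\ne j-1,j}\ \sum_{\ell=1}^k\int_{\RN}U_\ell^{p-1}U_iU_j .$$
By \eqref{pair}, the terms with $\ell=j$ are $O(\omega_{ij})$. The others are $O\big(\omega_{\ell j}^{1-1/p}\omega_{ij}^{1/p}\big)$, by H\"older's inequality for the measure $U_j\,dx$. All of them are $o(\eps\mu_j^2)$ by \eqref{omega}.

If $j=1$, then $J=0$. If $j\ge2$, then
$$0\le J=p\int_0^{W_{j-1}}\big((W_j+s)^{p-1}-s^{p-1}\big)\,ds\le p\,W_j^{p-1}W_{j-1}.$$
At $x=\mu_jy$ with $y$ fixed, we have $\mu_{j-1}^mW_{j-1}\to\alpha_N$ and $W_{j-1}/W_j\to0$. So $\mu_j^2\mu_{j-1}^mJ(\mu_jy)$ converges pointwise to $p\,\alpha_NU^{p-1}(y)$, and it is bounded by this limit. By dominated convergence,
$$\int_MJZ_j=\big(c+o(1)\big)\Big(\frac{\mu_j}{\mu_{j-1}}\Big)^m .$$

\smallskip
\emph{Step 4: conclusion.} For $j\ge2$ we have $\mu_j^4=o(\eps\mu_j^2)$. The three steps therefore give
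$$F_1=b\eps\mu_1^2-a\mu_1^4+o(\eps\mu_1^2),\qquad F_j=b\eps\mu_j^2-c\Big(\frac{\mu_j}{\mu_{j-1}}\Big)^m+o(\eps\mu_j^2)\quad(j\ge2).$$
By \eqref{mu}, this is the claim.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{regular}]
Let $\rho:=\mu_k+r$ and $\phi=\phi_{\eps,t}$. By \eqref{power},
$$\rho^mU_j\le C,\qquad\rho^{m+2}U_j\le C\mu_j^2,\qquad\rho^{2m}U_iU_j\le C\omega_{ij}\quad(i\ne j).$$
So $\rho^mW\le C$. Since $mp=m+2$, \eqref{Ej} and \eqref{Ij} also give $\rho^{m+2}\mathcal E\to0$ uniformly.

Given $z\in M$, put $s:=\delta\rho(z)$, with $\delta>0$ small and fixed, and $\hat\phi(y):=s^m\phi(\exp_z(sy))$ for $|y|<1$. On this ball $\rho$ is comparable to $s$, and $\|\hat\phi\|_{L^\kappa}\le Cs\|\phi\|=o(1)$. The equation $L_\eps\phi=f(W+\phi)-f(W)-\mathcal E$ rescales to
$$|\hat L\hat\phi|\le C\big(|\hat\phi|+|\hat\phi|^p\big)+o(1),$$
where $\hat L$ is uniformly elliptic with uniformly smooth coefficients. Suppose that $\hat\phi=o(1)$ in $L^q$ on a ball, with $q\ge\kappa$. Interior $W^{2,q/p}$ estimates give $\hat\phi=o(1)$ in $L^{\tilde q}$ on a smaller ball, whenever $\frac1{\tilde q}>\frac pq-\frac2N$. Since $q\ge\kappa$, we have $\frac pq-\frac2N\le\frac1q-\frac4{N(N-2)}$, so we reach $\tilde q=\infty$ in finitely many steps. Thus $\hat\phi(0)=o(1)$ uniformly in $z$, which is the stated estimate.

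In particular $v$ is bounded, hence of class $C^2$, and $v(\xi_0)>0$. Testing \eqref{eqv} with $v^-$ gives $v\ge0$, because $L_\eps$ is positive definite. The strong maximum principle gives $v>0$, and then $v$ is smooth.
\end{proof}

\end{document}
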